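\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{conj}[dfn]{Conjecture}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\UBH}{\mathsf{UBH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{On the Chang models over derived models,\\ with and without self-iterability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

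\begin{abstract}
We show that if the universe is self-iterable and $\lambda$ is an inaccessible limit of Woodin cardinals, then $\AD_\R+$``$\Theta$ is regular'' holds in the model obtained by adjoining all countable sequences of ordinals to the derived model at $\lambda$. This strengthens a theorem of Gappo and Sargsyan. When $\lambda$ is a Woodin limit of Woodin cardinals, self-iterability can be dropped. The model then satisfies $\AD_\R+\DC$ outright, and $\Theta$ is regular in it provided that the Unique Branch Hypothesis for trees of length at most $\omega\cdot2$ holds in small generic extensions. No fine structure is used.
\end{abstract}

\section{Introduction}

Let $\Theta_{reg}$ be the theory $\mathsf{ZF}+\AD_\R+$``$\Theta$ is regular''. Its models are the ground models for Woodin's forcing construction of $\mathsf{MM}^{++}(\mathfrak c)$ in \cite{Wo}. Woodin found such models among the derived models above a supercompact cardinal. Using hod mice, Sargsyan \cite{Sar15} lowered the consistency bound to below a Woodin limit of Woodin cardinals. Gappo and Sargsyan \cite{GS22} then observed that one half of his argument needs only a single property of hod mice, namely the self-iterability of \cite{ST}.

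A pair $(T,U)$ of trees on $\omega\times\Ord$ is \emph{$\lambda$-complementing} if $p[T]=\R\setminus p[U]$ in every generic extension by a poset of size $<\lambda$. The set $p[T]$ is then \emph{$\lambda$-universally Baire}. Let $\lambda$ be an inaccessible limit of Woodin cardinals and let $g\subseteq\Coll(\omega,{<}\lambda)$ be generic. Put $\R^*=\R^{V[g]}$ and
\[
\Hom^*=\{p[T]\cap\R^*\mid (T,U)\text{ is $\lambda$-complementing in }V[g\rest\beta]\text{ for some }\beta<\lambda\}.
\]
The derived model at $\lambda$ is $L(\R^*,\Hom^*)$.

\begin{thm}[Gappo--Sargsyan \cite{GS22}]\label{GS}
If $V$ is self-iterable and $\lambda$ is an inaccessible limit of Woodin cardinals, then $L(\R^*,\Hom^*)\models\Theta_{reg}$.
\end{thm}

One would like to enlarge the model and to remove the iterability hypothesis. The \emph{Chang model over the derived model} is
\[
\C=\bigcup_{\xi\in\Ord}L({}^\omega\xi,\R^*,\Hom^*),\quad\text{computed in }V[g].
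\]

\begin{conj}[Gappo--M\"uller--Sargsyan {\cite[Conjecture 1.4(1)]{GMS}}]\label{conj}
If $\lambda$ is a Woodin limit of Woodin cardinals, then $\C\models\Theta_{reg}$.
\end{conj}

Our main theorem gives this conclusion under the hypothesis of Theorem \ref{GS}. It implies Theorem \ref{GS}, since the derived model is an inner model of $\C$ with the same sets of reals.

\begin{thm}\label{main}
Let $\lambda$ be an inaccessible limit of Woodin cardinals. Suppose that $V$ is self-iterable, or just self-iterable below $\lambda$ (Definition \ref{SI}). Then $\wp(\R^*)\cap\C=\Hom^*$ and
\[
\C\models\AD^++\AD_\R+\DC+\Theta\text{ is regular}.
\]
\end{thm}

Our second theorem does without self-iterability. Call an iteration tree \emph{nice} if the lengths of its extenders increase, and each length equals the strength of the extender and is inaccessible in the model from which the extender is taken. Let $\UBH_\lambda$ say that the following holds in every generic extension by a poset in $V_\lambda$: no nice tree of length $\omega$ or $\omega\cdot2$ on that extension, based on its $V_\lambda$, has two cofinal wellfounded branches.

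\begin{thm}\label{second}
Let $\lambda$ be a Woodin limit of Woodin cardinals.
\begin{enumerate}
\item $\wp(\R^*)\cap\C=\Hom^*$ and $\C\models\AD^++\AD_\R+\DC$.
\item If $\UBH_\lambda$ holds, then $\Theta$ is regular in $\C$.
\end{enumerate}
\end{thm}

So the determinacy part of Conjecture \ref{conj} is a theorem of $\mathsf{ZFC}$, and the whole of it follows from $\UBH_\lambda$. We have not been able to remove $\UBH_\lambda$ from (2). Nor do we treat the second clause of the conjecture in \cite{GMS}, which adds club filters to $\C$.

The closest earlier results concern hod mice. Sargsyan \cite{Sar21} showed that no new sets of reals appear if one adjoins to the derived model of a hod mouse a direct limit of its iterates, together with the countable sequences below a certain bound. In \cite{GMS}, club filters are added as well and $\Theta$ is shown to be regular. By a L\"owenheim--Skolem argument as in \cite{GS23}, the case of Theorem \ref{main} in which $V$ is a hod mouse is essentially contained in this work. Those proofs rest on the comparison of hod mice, which is unavailable here. Without iterability, Woodin proved $\AD^+$ in the Chang model and in its expansion by club filters from a proper class of Woodin limits of Woodin cardinals; see the account in \cite{GMS}.

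We take from \cite{GS22} the idea of recovering the derived model over an iterate, and the idea of bounding a function on the reals by making its argument generic at a fixed Woodin cardinal. The realized iterations of Section \ref{sec4} come from \cite{St07}. The main new device is to choose the iteration generically, by a countably closed forcing. A sequence of ordinals will usually be moved by the iteration. But it is the image of a sequence from some countable stage, and a condition forces this. Below that condition we remain free to make any given real generic at the next Woodin cardinal.

\section{Self-iterability}

In this section and the next, all trees are nice and \emph{normal}: each extender is applied to the earliest possible model. We identify a tree with its tree order and its extenders. If $\gamma$ is inaccessible, a tree on $V_\gamma$ can thus be applied to $V$, and is then \emph{based on} $V_\gamma$. If $\pi\colon V\to W$ is one of its iteration maps, every element of $W$ has the form $\pi(f)(u)$ with $f\in V$ and $u\in\pi(V_\gamma)$. A tree is \emph{wellfounded} if all its models are. We write $\sigma\T$ for the copy of $\T$ under an elementary embedding $\sigma$. The models of $\T$ embed into those of $\sigma\T$, so $\T$ is wellfounded whenever $\sigma\T$ is.

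Fix an inaccessible limit of Woodin cardinals $\lambda$.

\begin{dfn}\label{SI}
$V$ is \emph{self-iterable below $\lambda$} if the following hold.
\begin{enumerate}
\item Let $\T$ be a countable wellfounded tree on $V$ based on $V_\lambda$. If $\T$ has limit length, it has exactly one cofinal wellfounded branch. Otherwise all its one-step extensions are wellfounded.
\item There are $F\subseteq V_\lambda$ and a formula $\phi$ with the following property. Suppose $\sigma\colon(P,F^P)\to(V_\lambda,F)$ is elementary, $P$ is countable and transitive, $k\in V$ is generic over $P$ for a poset in $P$, and $\T\in P[k]$ is a tree on $V_\gamma^P$ for some inaccessible $\gamma$ of $P$. Then $\sigma\T$ is wellfounded on $V$ if and only if $(P[k],P,F^P)\models\phi[\T]$. If this holds and $\T$ has limit length, then the cofinal wellfounded branch of $\sigma\T$ is in $P[k]$.
\end{enumerate}
\end{dfn}

Self-iterability in the sense of \cite{ST,GS22} says that $\UBH$ holds in all generic extensions and that $V$ has a generically universally Baire strategy $\Psi$. It implies Definition \ref{SI}. Indeed, $\UBH$ in $V$ makes the trees according to $\Psi$ exactly the wellfounded ones, which gives (1). Clause (2) then restates the definition of a generic prescription of $\Psi$ at $\lambda$, with its predicates merged into $F$.

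Assume that $V$ is self-iterable below $\lambda$, and fix $\phi$ and $F$. Call $k$ \emph{small} if it is $V$-generic for a poset in $V_\lambda$. In $V[g]$, let $\Sigma$ be the set of countable trees $\T$, based on some $V_\gamma$ with $\gamma<\lambda$, such that $(V_\lambda[k],V_\lambda,F)\models\phi[\T]$ for some small $k$ with $\T\in V[k]$. Let $\Sigma_\gamma$ consist of those trees in $\Sigma$ that are based on $V_\gamma$ and have a last model. We identify subsets of $\HC$ with the sets of reals coding their elements.

We prove facts about $\Sigma$ by \emph{passing to a hull}. Take a sufficiently correct $V_\zeta$ and an elementary $\varepsilon\colon N\to V_\zeta$, with $N$ countable and transitive and with $\lambda,F$ in the range. To show that a statement is forced over $V$, it suffices to check it in the corresponding generic extensions of $N$, with generics taken from $V$. We keep the same letters for the objects of $N$. By Definition \ref{SI}(2), for trees in $N[g]$ we have
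\begin{equation}\label{star}
\T\in\Sigma\iff\varepsilon\T\text{ is wellfounded on }V,
\end{equation}
whichever $k$ is used to evaluate $\phi$. The next two lemmas are versions of results of \cite{ST}.

\begin{lem}\label{strategy}
In $V[g]$, the definition of $\Sigma$ is independent of $k$, and $\Sigma$ is the set of plays of an iteration strategy for countable trees on $V$ based on $V_\lambda$. If $k$ is small and $\T\in\Sigma\cap V[k]$ has limit length, then the branch chosen by $\Sigma$ is in $V[k]$.
\end{lem}
\begin{proof}
Pass to a hull, and apply (\ref{star}) and Definition \ref{SI}.
\end{proof}

\begin{lem}\label{uB}
$\Sigma_\gamma\in\Hom^*$ for every inaccessible $\gamma<\lambda$.
\end{lem}
\begin{proof}
Let $k\in V[g]$ be $\Coll(\omega,\gamma)$-generic. In $V[k]$, let $T$ be the tree of attempts to build the following objects:
\begin{itemize}
\item a countable transitive $P$ and an elementary $\sigma\colon(P,F^P)\to(V_\lambda,F)$ whose range contains $V_\gamma\cup\{V_\gamma\}$;
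\item a $P$-generic $h$ and a real $x\in P[h]$ such that, in $P[h]$, $x$ codes a tree on $V_\gamma$ that has a last model and satisfies $\phi$.
\end{itemize}
Here $x$ is the first coordinate. Define $U$ in the same way, with the last requirement on $x$ negated. Taking countable elementary submodels shows that $p[T]\cup p[U]$ contains every real in every extension of $V[k]$ by a poset of size $<\lambda$.

It remains to see that if $\sigma,P,h$ are as above and $\T\in P[h]$ is a tree on $V_\gamma$ with a last model, then $P[h]\models\phi[\T]$ if and only if $\T\in\Sigma$. Pass to a hull. As $\sigma$ is the identity on $V_\gamma\cup\{V_\gamma\}$, we have $(\varepsilon\circ\sigma)\T=\varepsilon\T$. By Definition \ref{SI}(2), both statements say that this tree is wellfounded.
\end{proof}

\section{Proof of the main theorem}

We first list the standard results needed. A tree is \emph{in the window} $(\eta,\delta)$ if it is based on $V_\delta$ and its critical points exceed $\eta$. A set is \emph{projective in} $A$ if it is definable from parameters over $(\HC,\in,A)$.

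\begin{fact}[Woodin; see \cite{Fa} and {\cite[Fact 3.1]{GS22}}]\label{EA}
Let $P$ be a countable transitive model of $\mathsf{ZFC}$ with an $(\omega_1+1)$-strategy, let $\delta$ be Woodin in $P$, and let $\eta<\delta$. For each real $y$ there is a countable tree in the window $(\eta,\delta)$, according to the strategy, with iteration map $\pi\colon P\to Q$, such that $y$ is generic over $Q$ for a poset of size $\pi(\delta)$.
\end{fact}

\begin{fact}[Martin, Steel, Woodin; see \cite{St09}]\label{DM}
$L(\R^*,\Hom^*)\models\AD^+$. The class $\Hom^*$ is closed under projective definability, and each of its members has a scale coded in $\Hom^*$.
\end{fact}

As $\lambda$ is regular, $\Hom^*$ is also closed under countable joins. So all the sets projective in a given member of $\Hom^*$ are Wadge reducible to a single member of $\Hom^*$.

\begin{fact}[{\cite[Lemma 3.1.5]{La04}}]\label{sym}
Suppose $\lambda=\omega_1$, $W$ is an inner model of $\mathsf{ZFC}$ in which $\lambda$ is inaccessible, and every real is generic over $W$ for a poset of size $<\lambda$. Then in some generic extension there is a $W$-generic $H\subseteq\Coll(\omega,{<}\lambda)$ with $\R^{W[H]}=\R$.
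\end{fact}

In this situation we say that $W$ \emph{absorbs the reals}. If $W$ is an elementary image of $V$, we write $\Hom^*_W$, $\C_W$ and $\Sigma_W$ for the objects computed in $W[H]$. They do not depend on $H$, since the proper initial segments of $H$ are coded by reals.

Call $k\in\HC$ a \emph{collapse over $W$} if it is $\Coll(\omega,\mu)$-generic over $W$ for some infinite $\mu<\lambda$. Each countable sequence of ordinals of $W[H]$, and a complementing pair for each set in $\Hom^*_W$, lies in $W[k]$ for some collapse $k$. Moreover $W[H]$ is a $\Coll(\omega,{<}\lambda)$-extension of every such $W[k]$.

We always regard $\C$ as having a constant for $\Hom^*$. Given a formula $\chi$, let $\chi^*(x,s,T)$ say that $\Coll(\omega,{<}\lambda)$ forces $\C\models\chi[x,s,p[T]]$. By homogeneity, for parameters in $W[k]$,
\begin{equation}\label{homog}
\C_W\models\chi[x,s,p[T]\cap\R]\iff W[k]\models\chi^*[x,s,T].
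\end{equation}

An elementary $\pi\colon W\to W'$ is \emph{above $\eta$} if it fixes $V^W_{\eta+1}$ and each of its elements. If $k$ is $\Coll(\omega,\mu)$-generic over $W$ and $\mu\le\eta$, then $\pi$ lifts to a map from $W[k]$ to $W'[k]$, which we also call $\pi$.

For the rest of this section we assume the hypothesis of Theorem \ref{main} and work in $V[g]$, writing $\R$ for $\R^*$.

\begin{dfn}\label{poset}
A condition in $\mathbb P$ is a pair $q=(\T_q,\eta_q)$ such that $\T_q\in\Sigma$ has a last model, $\omega\le\eta_q<\lambda$, and $\eta_q$ is at least the length of every extender of $\T_q$. Let $\pi_q\colon V\to W_q$ be the iteration map. Put $r\le q$ if $\T_r$ extends $\T_q$, $\eta_r\ge\eta_q$, and all the new extenders have critical point $>\eta_q$.
\end{dfn}

If $r\le q$, then by normality $\T_r=\T_q\cat\U$ for a tree $\U$ on $W_q$. Its iteration map $\pi_{qr}\colon W_q\to W_r$ is above $\eta_q$. We may always extend a condition by raising $\eta_q$. Each $\pi_q(V_\gamma)$ with $\gamma<\lambda$ is countable, and $\pi_q(\lambda)=\lambda$.

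Let $\delta_q$ be the least Woodin cardinal of $W_q$ above $\eta_q$. An inaccessible $\gamma<\lambda$ \emph{bounds} $q$ if $\T_q$ is based on $V_\gamma$ and $\delta_q<\pi_q(\gamma)$. We say that $k\in\HC$ is \emph{small over $q$} if it is $\Coll(\omega,\mu)$-generic over $W_q$ for some infinite $\mu\le\eta_q$.

\begin{dfn}\label{step}
Let $k$ be small over $q$ and let $x\in\R$. A \emph{step from $(q,k)$ for $x$} is a pair $(r,h)$ such that $r\le q$, the new part of $\T_r$ is in the window $(\eta_q,\delta_q)$, $\eta_r=\pi_{qr}(\delta_q)$, $h$ is $\Coll(\omega,\eta_r)$-generic over $W_r$, and $x,k\in W_r[h]$. For $a\in W_q[k]$ and a formula $\psi$, let
\[
S(q,k,a,\psi)=\{x\in\R\mid W_r[h]\models\psi[x,\pi_{qr}(a)]\text{ for some step $(r,h)$ from $(q,k)$ for $x$}\}.
\]
If $a$ is a tree $T$ and $\psi$ says that $x\in p[T]$, we write $S(q,k,T)$.
\end{dfn}

\begin{lem}\label{basic}
$\mathbb P$ is countably closed, and steps exist for all $q$, $k$ and $x$. If $\gamma$ bounds $q$, then $S(q,k,a,\psi)$ is projective in $\Sigma_\gamma$.
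\end{lem}
\begin{proof}
Given a descending $\omega$-sequence, take the union of the trees and the supremum of the ordinals. If the union has limit length, add the branch chosen by $\Sigma$. This branch passes through the last models of all the given trees, so we obtain a lower bound.

To find a step, let $\gamma$ bound $q$. Choose $\beta<\lambda$ such that $q$, $k$, $x$ and $\pi_q(V_\gamma)$ are hereditarily countable in $V[g\rest\beta]$. By Lemma \ref{strategy}, $\Sigma$ induces there an $(\omega_1+1)$-strategy for trees on $\pi_q(V_\gamma)$ in the window $(\eta_q,\delta_q)$. Apply Fact \ref{EA} to a real coding $x$ and $k$, and absorb the resulting forcing into the collapse.

For the last assertion, let $k$ be generic for $\Coll(\omega,\mu)$ and write $a=\dot a^k$. In $W_q$, let $D$ be the set of triples $(p,\dot x,\dot k)$ such that $p\in\Coll(\omega,\delta_q)$, $\dot x$ and $\dot k$ are nice names, and $p$ forces that $\dot k$ is $\Coll(\omega,\mu)$-generic and $\psi[\dot x,\dot a^{\dot k}]$ holds. Then $D\in\pi_q(V_\gamma)$. For a step $(r,h)$, we have $W_r[h]\models\psi[x,\pi_{qr}(a)]$ exactly when some $(p,\dot x,\dot k)\in\pi_{qr}(D)$ satisfies $p\in h$, $\dot x^h=x$ and $\dot k^h=k$. All of this can be read off from $h$ and the action of $\T_r$ on the countable model $V_\gamma$. The only other requirement is that $\T_r\in\Sigma_\gamma$.
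\end{proof}

For a $V[g]$-generic $\rho\subseteq\mathbb P$, let $W_\infty$ be the direct limit of the models $W_q$ for $q\in\rho$. Let $\pi_{q\infty}\colon W_q\to W_\infty$ and $\pi_\infty\colon V\to W_\infty$ be the limit maps.

\begin{lem}\label{limit}
Let $\rho$ be generic.
\begin{enumerate}
\item $W_\infty$ is wellfounded, $\pi_\infty(\lambda)=\lambda$, and $W_\infty$ absorbs the reals.
\item $\C_{W_\infty}$ has the same countable sequences of ordinals as $V[g]$.
\item If $k$ is a collapse over $W_\infty$ and $a\in W_\infty[k]$, then there is $q\in\rho$ such that $k$ is small over $q$ and $a\in\pi_{q\infty}[W_q[k]]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The forcing adds no countable sequences, and every countable subset of $\rho$ has a lower bound in $\rho$. So $W_\infty$ is wellfounded. Each $\pi_{q\infty}$ is above $\eta_q$. Given $q\in\rho$ and $\xi<\lambda$, by density some $r\le q$ in $\rho$ has $\pi_{qr}(\xi)\le\eta_r$, and then $\pi_{q\infty}(\xi)<\lambda$. Hence $\pi_\infty(\lambda)=\lambda$. Since steps exist, each real lies in $W_r[h]$ for some $r\in\rho$ and some $h$ small over $r$. It therefore lies in $W_\infty[h]$.

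(2) Let $s\in{}^\omega\Ord$. Choose $q\in\rho$ such that the range of $s$ is contained in that of $\pi_{q\infty}$. For some $\gamma<\lambda$ we can then write $s(n)=\pi_{q\infty}(\pi_q(f_n)(u_n))$, where $f_n\colon V_\gamma\to\Ord$ is in $V$ and $u_n\in\pi_q(V_\gamma)$. The sequence $\langle f_n\mid n<\omega\rangle$ lies in a small extension of $V$. So there is $Z\in V$ of size $<\lambda$ containing the ranges of all the $f_n$. Thus $s$ takes values in $\pi_\infty(Z)$, which has size $<\lambda$ in $W_\infty$. Relative to an enumeration of that set in $W_\infty$, $s$ is coded by a real, and so $s\in\C_{W_\infty}$.

The converse holds because $W_\infty[k]\subseteq V[g][\rho]$ for every collapse $k$.

(3) Choose $q\in\rho$ such that $\eta_q$ is large enough and a name for $a$ is in the range of $\pi_{q\infty}$.
\end{proof}

In the next lemma it is important that $r$ need not belong to $\rho$.

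\begin{lem}\label{copy}
Let $\rho$ be generic, $q\in\rho$, $r\le q$ and $\T_r=\T_q\cat\U$. Then $\pi_{q\infty}\U\in\Sigma_{W_\infty}$. In particular $\pi_{q\infty}\U$ is wellfounded.
\end{lem}
\begin{proof}
Suppose not. As $\Sigma_{W_\infty}$ is a strategy, $\U$ has an initial segment $\U_0\cat b$ such that $\pi_{q\infty}(\U_0\cat c)\in\Sigma_{W_\infty}$ for some cofinal branch $c\ne b$ of $\U_0$.

Pass to a hull, so that $g$ and $\rho$ are in $V$. Let $\mathcal S$ be the union of the trees in $\rho$. By (\ref{star}), $\varepsilon\mathcal S$ is a countable wellfounded tree on $V$. Its only cofinal branch is the one determined by $\rho$, so this branch is wellfounded. Let $V^*$ be the resulting model, $V_q$ the last model of $\varepsilon\T_q$, and $j\colon V_q\to V^*$ the iteration map. Let $\sigma$ and $\sigma_q$ be the copy maps, which embed $W_\infty$ and $W_q$ into rank initial segments of $V^*$ and $V_q$. Then $\sigma\circ\pi_{q\infty}=j\circ\sigma_q$.

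We claim that $\sigma\mathcal V$ is wellfounded on $V^*$ for every $\mathcal V\in\Sigma_{W_\infty}$. Otherwise take a countable hull of a large $V^*_\xi$ containing the range of $\sigma$ and the witnesses to illfoundedness. This gives a factorization $\sigma=\tau\circ\bar\sigma$, where $\tau\colon P\to V^*_\xi$ is elementary, $P$ is countable and transitive, and $\bar\sigma\mathcal V$ is illfounded on $P$. Since $V$ and $V^*$ have the same $\HC$, absoluteness gives an elementary $\tau'\colon P\to V^*_\xi$ in $V^*$ that agrees with $\tau$ on the preimages of the $\lambda$ and $F$ of $V^*$. Now $\mathcal V$ satisfies $\phi$ in a small extension of $W_\infty$, while $(\tau'\circ\bar\sigma)\mathcal V$ is illfounded. This contradicts Definition \ref{SI}(2) in $V^*$.

By the claim, $(j\circ\sigma_q)(\U_0\cat c)$ is wellfounded on $V^*$. Hence $\sigma_q(\U_0\cat c)$ is wellfounded on $V_q$, which means that $\varepsilon(\T_q\cat\U_0\cat c)$ is wellfounded on $V$. By (\ref{star}), so is $\varepsilon(\T_q\cat\U_0\cat b)$. This contradicts Definition \ref{SI}(1).
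\end{proof}

\begin{lem}\label{eval}
Let $k$ be small over $q$, let $(T,U)$ be $\lambda$-complementing in $W_q[k]$, and let $\rho\ni q$ be generic. If $(r,h)$ is a step from $(q,k)$ for $x$, then $x\in p[\pi_{qr}(T)]$ if and only if $x\in p[\pi_{q\infty}(T)]$. Hence $p[\pi_{q\infty}(T)]\cap\R=S(q,k,T)$.
\end{lem}
\begin{proof}
Let $\U$ be the tree leading from $W_q$ to $W_r$. By Lemma \ref{copy}, $\pi_{q\infty}\U$ has a wellfounded last model $W'$. Let $j\colon W_\infty\to W'$ be its iteration map and $\tau\colon W_r\to W'$ the copy map. Then $\tau\circ\pi_{qr}=j\circ\pi_{q\infty}$, and all four maps lift to the extensions by $k$.

The real $x$ lies in exactly one of $p[\pi_{qr}(T)]$ and $p[\pi_{qr}(U)]$, and in exactly one of $p[\pi_{q\infty}(T)]$ and $p[\pi_{q\infty}(U)]$. If the two answers differed, applying $\tau$ and $j$ pointwise to branches would put $x$ in the projections of both $j(\pi_{q\infty}(T))$ and $j(\pi_{q\infty}(U))$. But these projections are disjoint in $W'[k]$, and hence in every outer model.
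\end{proof}

\begin{lem}\label{same}
For every generic $\rho$ we have $\Hom^*_{W_\infty}=\Hom^*$ and $\C_{W_\infty}=\C$.
\end{lem}
\begin{proof}
By Lemmas \ref{limit}(3) and \ref{eval}, each set in $\Hom^*_{W_\infty}$ has the form $S(q,k,T)$. It is in $\Hom^*$ by Lemmas \ref{basic} and \ref{uB}.

Conversely let $B=p[T]\cap\R$, where $(T,U)$ is $\lambda$-complementing in $V[k]$ and $k$ is $\Coll(\omega,\mu)$-generic. Let $q$ consist of the trivial tree and $\mu$. For $r\le q$ we have $p[T]\subseteq p[\pi_r(T)]$ and $p[U]\subseteq p[\pi_r(U)]$. So $B=S(q,k,T)$, and $B$ is projective in some $\Sigma_\gamma$.

Apply Lemma \ref{copy} to the weakest condition. It shows that $\T\in\Sigma_\gamma$ implies $\pi_\infty\T\in(\Sigma_{W_\infty})_{\pi_\infty(\gamma)}$. The converse also holds for trees on $V_\gamma$, because both $\Sigma$ and $\Sigma_{W_\infty}$ are strategies. Since $\pi_\infty\rest V_\gamma\in\HC$, the set $\Sigma_\gamma$ is projective in $(\Sigma_{W_\infty})_{\pi_\infty(\gamma)}$. The latter is in $\Hom^*_{W_\infty}$ by Lemma \ref{uB} and elementarity. Hence $B\in\Hom^*_{W_\infty}$.

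The second equality now follows from Lemma \ref{limit}(2).
\end{proof}

Every element of $\C$ is definable in $\C$ from some $s\in{}^\omega\Ord$ and some $B\in\Hom^*$. The following is our main lemma.

\begin{lem}\label{mainlem}
Let $s\in{}^\omega\Ord$ and $B\in\Hom^*$. Then there are $q$, a $k$ small over $q$, and $s',T\in W_q[k]$ such that $q$ forces $\pi_{q\infty}(s')=s$ and $p[\pi_{q\infty}(T)]\cap\R=B$. For every formula $\chi$,
\[
\{x\in\R\mid\C\models\chi[x,s,B]\}=S(q,k,(s',T),\chi^*).
\]
\end{lem}
\begin{proof}
Take any generic $\rho$. By Lemma \ref{same}, $s$ and a complementing pair for $B$ lie in $W_\infty[k]$ for some collapse $k$. Use Lemma \ref{limit}(3) to pull them back to some $W_q[k]$ with $q\in\rho$. The resulting objects are in $V[g]$, so the two equations are forced by an extension of $q$ in $\rho$. Replace $q$ by that extension, and $s'$ and $T$ by their images.

Now let $(r,h)$ be any step from $(q,k)$ for a real $x$, and take a new generic filter containing $r$. The two equations hold for this filter as well. By Lemma \ref{same} and (\ref{homog}),
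\[
\C\models\chi[x,s,B]\iff W_\infty[h]\models\chi^*[x,\pi_{q\infty}(s'),\pi_{q\infty}(T)].
\]
Since $\pi_{r\infty}\colon W_r[h]\to W_\infty[h]$ is elementary, the right side holds if and only if $W_r[h]\models\chi^*[x,\pi_{qr}(s'),\pi_{qr}(T)]$.
\end{proof}

\begin{cor}\label{ADR}
$\wp(\R)\cap\C=\Hom^*$ and $\C\models\AD^++\AD_\R+\DC$.
\end{cor}
\begin{proof}
The equality follows from Lemmas \ref{mainlem}, \ref{basic} and \ref{uB}. Thus $\C$ and the derived model have the same sets of reals, and by the Coding Lemma the same bounded subsets of $\Theta$. By Fact \ref{DM}, $\C$ satisfies $\AD^+$ and ``every set of reals is Suslin''.

Countably many parameters $s$ and $B$ can be merged into one of each kind. So $\C$ is closed under countable sequences in $V[g]$, and satisfies $\DC$. Finally, by a theorem of Martin and Woodin, $\AD+\DC+$``every set of reals is Suslin'' implies $\AD_\R$ (see \cite{La23}).
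\end{proof}

We turn to regularity. Call $R\subseteq\R\times\Hom^*$ \emph{total} if its domain is $\R$. Suppose that $R\in\C$ is total and is defined by $\chi(x,B',s,B)$. Take $q$, $k$ and $a=(s',T)$ from Lemma \ref{mainlem}. Let $\psi(x,\beta,a)$ be the following statement:
\begin{quote}
$\Coll(\omega,\beta)$ forces that there is a $\lambda$-complementing pair $(T',U')$ such that $\Coll(\omega,{<}\lambda)$ forces $\C\models\chi[x,p[T'],s',p[T]]$.
\end{quote}
Say that $\beta$ \emph{works for} $\delta$ if $\delta<\beta<\lambda$ and every poset of size $\le\delta$ forces $\psi(x,\beta,a)$ for all reals $x$. In $W_r[k]$, for $r\le q$, this is understood with the parameter $\pi_{qr}(a)$.

\begin{lem}\label{witness}
With this notation, the following hold.
\begin{enumerate}
\item In $W_q[k]$, for each $\delta<\lambda$, all sufficiently large $\beta<\lambda$ work for $\delta$.
\item Suppose $q_1\le q$, $\beta$ works for $\delta_{q_1}$ in $W_{q_1}[k]$, and $(r,h)$ is a step from $(q_1,k)$ for $x$. Let $r'$ be obtained from $r$ by raising $\eta_r$ to $\pi_{q_1r}(\beta)$. Then $R(x,S(r',k',T'))$ holds for some $k'$ small over $r'$ and some tree $T'\in W_{r'}[k']$.
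\end{enumerate}
\end{lem}
\begin{proof}
(1) The totality of $R$ is expressed in $W_\infty[k]$ by (\ref{homog}). So $W_q[k]$ satisfies that $\chi$ and $a$ are forced to define a total relation. If $x$ lies in a small extension of $W_q[k]$, the trees for some witness for $x$ appear at a bounded stage of the Levy collapse. By homogeneity, $\psi(x,\beta,a)$ then holds for all large $\beta<\lambda$. There are fewer than $\lambda$ posets on $\delta$, conditions and nice names for reals to consider, and $\lambda$ is regular.

(2) Put $\beta'=\pi_{q_1r}(\beta)$. The model $W_r[h]$ is an extension of $W_r[k]$ by a poset of size at most $\pi_{q_1r}(\delta_{q_1})$. So it satisfies $\psi(x,\beta',\pi_{qr}(a))$. Choose a $\Coll(\omega,\beta')$-generic over $W_r[h]$ in $\HC$. The resulting model has the form $W_r[k']$ with $k'$ small over $r'$, and it contains a pair $(T',U')$ as in $\psi$. Take a generic filter containing $r'$ and apply $\pi_{r'\infty}$. By the choice of $q$, we get $R(x,p[\pi_{r'\infty}(T')]\cap\R)$. Now use Lemma \ref{eval}.
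\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{ADR}, only the regularity of $\Theta$ remains. Let $f\colon\R\to\Theta$ be in $\C$, and let $R(x,B')$ say that the Wadge rank of $B'$ exceeds $f(x)$. Then $R$ is total. Take $q$ and $k$ as above, and let $\beta$ work for $\delta_q$. Let $\delta'$ be the least Woodin cardinal of $W_q$ above $\beta$. Choose $\gamma$ bounding $q$ with $\delta'<\pi_q(\gamma)$.

Given $x$, take a step $(r,h)$ from $(q,k)$ for $x$, and apply Lemma \ref{witness}(2) with $q_1=q$. The tree of $r'$ is based on $V_\gamma$, and $\delta_{r'}=\pi_{qr}(\delta')<\pi_r(\gamma)$. So $\gamma$ bounds $r'$. By Lemma \ref{basic}, $f(x)$ is less than the Wadge rank of a set projective in $\Sigma_\gamma$. Since $\gamma$ does not depend on $x$, the function $f$ is bounded in $\Theta$.
\end{proof}

\section{Woodin limits of Woodin cardinals}\label{sec4}

We now drop self-iterability and assume that $\lambda$ is a Woodin limit of Woodin cardinals. Trees are nice but need not be normal. We use two standard observations freely. First, a countable illfounded tree based on $V_\gamma$ is already illfounded on $V_{\gamma'}$ for any inaccessible $\gamma'>\gamma$. Second, a tree on a ground model whose critical points exceed the size of the forcing lifts to the extension, and the lift is wellfounded if and only if the original tree is.

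\begin{fact}[Woodin; see {\cite[Sections 1.5, 2.7 and 3.1]{La04}}]\label{tower}
Let $G$ be generic for the countable stationary tower $\mathbb Q_{<\lambda}$, with generic embedding $i\colon V\to M$.
\begin{enumerate}
\item $M$ is transitive and closed under countable sequences in $V[G]$, $i(\omega_1)=\lambda$, and $i[\lambda]$ is cofinal in $i(\lambda)$. Every countable sequence of ordinals in $V[G]$ lies in a small extension of $V$.
\item For every tree $T\in V$ on $\omega\times\Ord$ there is $\mu<\lambda$ such that, in $V^{\Coll(\omega,\mu)}$, $(T,U)$ is $\lambda$-complementing for some $U$.
\end{enumerate}
\end{fact}

\begin{fact}[Martin, Steel, Woodin; see \cite{St09,La04}]\label{hom}
Let $\Gamma$ be the class of $\lambda$-universally Baire sets.
\begin{enumerate}
\item $\Gamma$ is closed under projective definability, and $L(A,\R)\models\AD^+$ for each $A\in\Gamma$.
\item For all large $\gamma<\lambda$, every set that is $\gamma$-homogeneously Suslin or $\gamma$-universally Baire belongs to $\Gamma$.
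\item (Tree Production Lemma) Let $\delta$ be Woodin. Suppose that $\varphi(x,a)$, for reals $x$, is absolute between extensions by posets of size $\le\delta$. Suppose also that whenever $G'\subseteq\mathbb Q_{<\delta}$ is generic, with embedding $i'\colon V\to M'$, and $x\in V[G']$ is a real, we have $M'\models\varphi[x,i'(a)]$ if and only if $V[G']\models\varphi[x,a]$. Then there is a $\delta$-complementing pair $(T,U)$ such that $p[T]=\{x\mid\varphi(x,a)\}$ in every extension by a poset of size $<\delta$.
\end{enumerate}
\end{fact}

\begin{fact}\label{trees}
Let $\gamma$ be inaccessible and let $\sigma\colon P\to V_\gamma$ be elementary, with $P$ countable and transitive.
\begin{enumerate}
\item (Neeman \cite[Section 7]{Ne}) If $\delta$ is Woodin in $P$, $\eta<\delta$ and $y\in\R$, then there is a tree of length $\omega$ on $P$ in the window $(\eta,\delta)$ such that, for every cofinal wellfounded branch with map $\pi\colon P\to P'$, $y$ lies in a $\Coll(\omega,\pi(\delta))$-extension of $P'$.
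\item (Martin--Steel \cite[Theorem 5.6]{MS}) Every nice tree of length $\omega$ on $V$ has a cofinal wellfounded branch.
\item (Windszus; see \cite[Lemma 1.1]{St07}) For $\eta\in P$, the set of trees $\T$ of length $\omega+1$ on $P$, with critical points $>\eta$, such that $\sigma\T$ is wellfounded on $V$, is $\sigma(\eta)$-homogeneously Suslin.
\end{enumerate}
\end{fact}

We need the following refinement of the usual realization lemma. It is provable in $\mathsf{ZFC}$.

\begin{lem}\label{realize}
Let $\sigma\colon P\to V_\gamma$ be as in Fact \ref{trees}. Let $\T$ be a tree of length $\omega+1$ on $P$, with map $\pi\colon P\to P'$, such that $\sigma\T$ is wellfounded on $V$. Then there is an elementary $\sigma'\colon P'\to V_\gamma$ with $\sigma'\circ\pi=\sigma$ and with the following property. For every tree $\U$ of length $\omega+1$ on $P'$, if $\sigma'\U$ is wellfounded on $V$, then so is $\sigma(\T\cat\U)$.

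Consequently, if a tree of length $\omega+1$ on $V$ is wellfounded, then every tree of length $\omega$ on its last model has a cofinal wellfounded branch.
\end{lem}
\begin{proof}
Let $j\colon V\to V'$ be the map of $\sigma\T$ and let $\tau\colon P'\to j(V_\gamma)$ be the copy map. The model $V'$ is a direct limit of countably many models closed under $2^\omega$-sequences, and the limit maps fix $V_{\omega+\omega}$ pointwise. Hence every partial function from $\HC$ to $\Ord$ is a countable union of functions in $V'$.

Call $\U$ \emph{bad} if $\tau\U$ is illfounded on $V'$. For each bad $\U$, choose nodes $n_0<n_1<\cdots$ of its final branch and ordinals $\alpha_l(\U)$ such that $i^{\tau\U}_{n_l,n_{l+1}}(\alpha_l(\U))>\alpha_{l+1}(\U)$ for all $l$. Choose functions $w_m\in V'$, for $m<\omega$, such that each $\alpha_l(\U)$ equals $w_m(\U)$ for some $m$. For a finite tree $t\in P'$, nodes $n<_tn'$ and $m,m'<\omega$, put
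\[
D_{t,n,n',m,m'}=\{\U\in\mathrm{dom}(w_m)\cap\mathrm{dom}(w_{m'})\mid i^{\tau(t)}_{n,n'}(w_m(\U))>w_{m'}(\U)\}.
\]
This countable family of subsets of $\HC$ is fixed by $j$.

In $V'$, consider the tree of attempts to build an elementary $\tau^*\colon P'\to j(V_\gamma)$ with $\tau^*\circ\pi=j(\sigma)$, together with functions $w_m^*$ of suitably bounded rank, that yield this same family. Each requirement mentions only finitely many values. The objects $\tau$ and $w_m$ give a branch, so there is a branch in $V'$. By the elementarity of $j$, there are $\sigma'\colon P'\to V_\gamma$ with $\sigma'\circ\pi=\sigma$ and functions $w'_m$ that yield the same family over $V$. If $\U$ is bad, the corresponding values $w_m'(\U)$ witness that $\sigma'\U$ is illfounded.

For the last assertion, write the two trees as $\sigma\T$ and $\tau\U_0$ for a large enough countable hull $\sigma$. Then apply Fact \ref{trees}(2) to $\sigma'\U_0$.
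\end{proof}

Fix $G$, $i$ and $M$ as in Fact \ref{tower}, and work in $V[G]$. Fix $\gamma_0<\lambda$ as in Fact \ref{hom}(2), and put $\Gamma_M=i(\Gamma)$. We replace $\mathbb P$ by a poset of elementary substructures of $M$.

\begin{dfn}
A condition in $\mathbb P'$ is a pair $q=(Z_q,\eta_q)$, where $Z_q\subseteq i(V_\lambda)$ is countable and $\gamma_0\le\eta_q<\lambda$. Let $\sigma_q\colon W_q\to M$ be the inverse of the transitive collapse of
\[
X_q=\{i(f)(u)\mid f\in V,\ u\in Z_q^{<\omega}\}\prec M,
\]
and let $\pi_q=\sigma_q^{-1}\circ i$. We require $\pi_q$ to be above $\gamma_0$. Put $r\le q$ if $X_q\subseteq X_r$, $\eta_q\le\eta_r$, and $\pi_{qr}=\sigma_r^{-1}\circ\sigma_q$ is above $\eta_q$.

Steps are defined as in Definition \ref{step}, except that $\pi_{qr}$ must now be the map of a tree $\U$ of length $\omega+1$ on $W_q$, in the window $(\eta_q,\delta_q)$, such that $\sigma_q\U$ is wellfounded on $M$. Let $Y_q$ be the set of these trees $\U$.
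\end{dfn}

Each $Z_q$ lies in some $i(V_\gamma)$ with $\gamma<\lambda$. So, as before, $W_q$ is generated by the range of $\pi_q$ and the countable set $\pi_q(V_\gamma)$, and $\pi_q(\lambda)=\lambda$. Taking unions shows that $\mathbb P'$ is countably closed.

\begin{lem}\label{transfer}
Steps exist for $\mathbb P'$. Each $S(q,k,a,\psi)$ is projective in $Y_q$, and $Y_q\in\Gamma_M$. Lemmas \ref{limit} and \ref{eval} hold for $\mathbb P'$, with $V[G]$ in place of $V[g]$.
\end{lem}
\begin{proof}
Let $P=V_\xi^{W_q}$, where $\xi$ is inaccessible in $W_q$ and $\delta_q<\xi<\lambda$. Then $P$ is countable in $M$ and $\sigma_q\rest P\in M$. Let $\U\in Y_q$ have map $\pi$. Applying Lemma \ref{realize} in $M$, we get $\sigma'$ on $\pi(P)$ with $\sigma'\circ\pi=\sigma_q$ on $P$. Extend $\sigma'$ to the whole last model by
\[
\pi(f)(u)\mapsto\sigma_q(f)(\sigma'(u))\qquad(f\in W_q,\ u\in\pi(V_{\delta_q}^{W_q})).
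\]
By \L o\'s's theorem this map is elementary. It is $\sigma_r$ for a condition $r\le q$ with $\pi_{qr}=\pi$. So every tree in $Y_q$ gives a condition, and Fact \ref{trees}(1),(2) shows that steps exist.

The proof of Lemma \ref{basic} now shows that $S(q,k,a,\psi)$ is projective in $Y_q$. Since $\sigma_q(\eta_q)\ge i(\gamma_0)$, Fact \ref{trees}(3) gives $Y_q\in\Gamma_M$.

The proof of Lemma \ref{limit} is unchanged, in view of Fact \ref{tower}(1). Lemma \ref{eval} used only that $\pi_{q\infty}\U$ is wellfounded for the tree $\U$ of a step. Here the maps $\sigma_r$ for $r\in\rho$ induce $\sigma_\infty\colon W_\infty\to M$, and the $\sigma_\infty$-copy of $\pi_{q\infty}\U$ is the wellfounded tree $\sigma_q\U$.
\end{proof}

It follows that $\Hom^*_{W_\infty}\subseteq\Gamma_M$ for every generic $\rho\subseteq\mathbb P'$. So $\Hom^*_{W_\infty}$ is a Wadge initial segment of $\Gamma_M$, and is determined by the supremum of the Wadge ranks of its members. Fix a condition $q_0$ that decides this ordinal. Then there are $\Gamma'$ and $\C'$ in $V[G]$ such that $q_0$ forces
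\[
\Hom^*_{W_\infty}=\Gamma'\quad\text{and}\quad\C_{W_\infty}=\C'.
\]
This takes the place of Lemma \ref{same}. Below $q_0$, Lemmas \ref{mainlem} and \ref{witness} hold for $\C'$ and $\Gamma'$ with the same proofs. By homogeneity and the elementarity of $\pi_\infty$, the structures $(\C',\Gamma')$ and $(\C,\Hom^*)$ have the same theory. It therefore suffices to prove Theorem \ref{second} for $\C'$.

\begin{proof}[Proof of Theorem \ref{second}(1)]
Suppose that $A\in\C'$ is a set of reals not in $\Gamma'$. By Lemmas \ref{mainlem} and \ref{transfer}, $A\in\Gamma_M$. So $L(A,\R)\models\AD^+$, and every set in $\Gamma'$ is Wadge reducible to $A$.

Work in $L(A,\R)$. For $B\in\Gamma'$ let $\kappa_B$ be the least $\kappa$ such that $B$ is $\kappa$-Suslin. By Fact \ref{DM}, $\kappa_B$ is at most the length of some prewellordering in $\Gamma'$. By the Coding Lemma, all $\kappa_B$-Suslin sets are projective in that prewellordering. Hence there is no largest $\kappa_B$. Their supremum $\kappa$ is less than $\Theta$, since all these prewellorderings reduce to $A$. By Woodin's theorem that under $\AD^+$ the Suslin cardinals are closed below $\Theta$ (see \cite{La23}), $\kappa$ is a Suslin cardinal. So there is a tree $T\in L(A,\R)$ on $\omega\times\kappa$ with $p[T]\notin\Gamma'$.

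Take a generic $\rho\ni q_0$. Since $T\in\C_{W_\infty}$, homogeneity gives $T\in W_\infty[k]$ for some collapse $k$. The cardinal $\lambda$ is Woodin in $W_\infty[k]$. By Fact \ref{tower}(2), $p[T]\in\Hom^*_{W_\infty}=\Gamma'$, a contradiction. Thus $\wp(\R)\cap\C'=\Gamma'$, and the rest follows as in Corollary \ref{ADR}.
\end{proof}

\begin{cor}
If there is a Woodin limit of Woodin cardinals, then $\AD$ holds in the Chang model.
\end{cor}
\begin{proof}
The embedding $i$ maps the Chang model elementarily into that of $V[G]$, which is an inner model of $\C'$ containing all the reals.
\end{proof}

The proof of regularity in Section 3 does not transfer directly. The sets $Y_{r'}$ depend on $x$, and we know only that they lie in $\Gamma_M$. We use the Woodinness of $\lambda$ to find a countable model whose iterations are governed by a set in $\Gamma'$. We then use $\UBH_\lambda$ to show that this one set computes all the relevant $Y_{r'}$.

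\begin{proof}[Proof of Theorem \ref{second}(2)]
Let $R\subseteq\R\times\Gamma'$ be a total relation in $\C'$. As in the proof of Theorem \ref{main}, it is enough to find $Y^*\in\Gamma'$ such that each $x$ is $R$-related to a set projective in $Y^*$. Take $q\le q_0$ and $k$ as in Lemma \ref{witness}, and write $W=W_q$. There is $\ell\colon\lambda\to\lambda$ in $W$ such that, in $W[k]$, $\ell(\delta)$ works for $\delta$ for every $\delta<\lambda$.

Since $\lambda$ is Woodin in $W$, there is $\kappa\in(\eta_q,\lambda)$ that is ${<}\lambda$-strong in $W$ with respect to $\ell$. Let $\mu=(2^\kappa)^W$, let $q'$ be $q$ with $\eta_q$ raised to $\mu$, and let $k_1\in\HC$ be $\Coll(\omega,\mu)$-generic over $W$. Choose ordinals of $W$ below $\lambda$ as follows:
\begin{itemize}
\item $\nu>\delta_{q'}$ is Woodin, and in $W[k_1]$ every $\nu$-universally Baire set is $\lambda$-universally Baire;
\item $\delta$ is the least Woodin cardinal above $\nu$, and $\beta=\ell(\delta)$;
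\item $\delta'$ is the least Woodin cardinal above $\beta$, and $\gamma>\delta'$ is inaccessible.
\end{itemize}
Let $j\colon W\to N$ be the ultrapower by an extender $E\in V_\lambda^W$ with critical point $\kappa$, whose length equals its strength and is an inaccessible above $\gamma$, and such that $j(\ell)(\delta)=\beta$. Put $v=(\nu,\delta,\beta,\delta',\gamma)$, and let $D$ be the measure on $V_\kappa^W$ derived from $j$ and $v$. Let $\pi_D\colon W\to Q$ be the ultrapower by $D$, and let $e\colon Q\to N$ be the factor map. Bars denote $e$-preimages. By elementarity, $\bar\beta$ works for $\bar\delta$ in $Q[k]$, with parameter $\pi_D(a)$.

Let $P=V_{\bar\gamma}^Q$. Its elements are represented by functions from $V_\kappa^W$ to $V_\kappa^W$, so $P$ is countable in $W[k_1]$. The map $e_0=e\rest P$ belongs to $W$ and is elementary from $P$ into $V_\gamma^W$.

A \emph{double tree} is a tree $\T\cat\U$ on $P$ such that $\T$ and $\U$ both have length $\omega+1$, the critical points of $\T$ exceed $\bar\nu$, and those of $\U$ exceed the supremum of the lengths used in $\T$. Let $Y$ be the set of double trees whose $(\sigma_q\circ e_0)$-copy is wellfounded on $M$.

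\medskip\noindent\textbf{Claim 1.} There is a set $Y^*\in\Gamma'$ of double trees such that $Y\subseteq Y^*$ and no two members of $Y^*$ differ only in their last branch.

\smallskip
In $W[k_1]$, let $\varphi(x,e_0,V_\lambda^W)$ say that $x$ codes a double tree whose $e_0$-copy is wellfounded on $V_\lambda^W$. We verify the hypotheses of Fact \ref{hom}(3) at $\nu$. Generic absoluteness is clear.

Let $G'\subseteq\mathbb Q_{<\nu}$ be generic over $W[k_1]$, with embedding $i'\colon W[k_1]\to M'$. Since $i'(e_0)=i'\circ e_0$, a tree whose $i'(e_0)$-copy is wellfounded has a wellfounded $e_0$-copy. Conversely, suppose that the $e_0$-copy of $\T_0\cat b\cat\U_0\cat c$ is wellfounded, where $b$ and $c$ are the two branches. By Fact \ref{trees}(2) in $M'$, the tree $i'(e_0)\T_0$ has a cofinal wellfounded branch $b'$. This branch is also wellfounded for $e_0\T_0$. The critical points of $e_0\T_0$ exceed $\nu$, so the tree lifts to $W[k_1][G']$, and $\UBH_\lambda$ gives $b'=b$. By Lemma \ref{realize} in $M'$, the tree $i'(e_0)(\T_0\cat b\cat\U_0)$ has a cofinal wellfounded branch. For the same reason, that branch is $c$.

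By Fact \ref{hom}(3) and the choice of $\nu$, there is a $\lambda$-complementing pair $(T^*,U^*)$ in $W[k_1]$ such that $p[T^*]$ is defined by $\varphi$ in all extensions by posets of size $<\nu$. Let $Y^*=S(q',k_1,T^*)$. By Lemma \ref{eval}, $Y^*\in\Gamma'$.

Let $(r,h)$ be a step from $(q',k_1)$ for a code of a double tree. Since $\delta_{q'}<\nu$, Lemma \ref{eval} shows that the code is in $Y^*$ exactly when the $(\pi_{q'r}\circ e_0)$-copy of the tree is wellfounded on $W_r$. As $\sigma_r\circ\pi_{q'r}=\sigma_q$, we get $Y\subseteq Y^*$. Taking a single step for two codes at once and applying $\UBH_\lambda$ in $W_r[h]$ gives the other assertion. This proves Claim 1.

\medskip\noindent\textbf{Claim 2.} There is $q_1\le q$ with $W_{q_1}=Q$, $\pi_{qq_1}=\pi_D$ and $\eta_{q_1}=\bar\nu$, such that $Y$ is the set of double trees whose $\sigma_{q_1}$-copy is wellfounded on $M$.

\smallskip
Let $J\colon M\to M_1=\Ult(M,\sigma_q(E))$. The model $M_1$ is closed under countable sequences and agrees with $M$ up to an inaccessible above $\sigma_q(\gamma)$. Also $J(Y)=Y$. The point $\sigma_q(v)$ belongs to $J(\sigma_q(A))$ for every $A\in D$. On $P$, the map
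\[
[f]_D\mapsto J(\sigma_q(f))(\sigma_q(v))\qquad(f\colon V_\kappa^W\to V_\kappa^W,\ f\in W)
\]
equals $\sigma_q\circ e_0$. So, in $M_1$, the double trees with a wellfounded copy under this map are exactly those in $Y$.

Only countably many $A$ and $f$ are involved, so $J$ maps the sequences of their $\sigma_q$-images pointwise. By the elementarity of $J$, there is $u\in\bigcap\sigma_q[D]$ such that $Y$ is the set of double trees with a wellfounded copy under $[f]_D\mapsto\sigma_q(f)(u)$. Let $q_1=(Z_q\cup\{u\},\bar\nu)$. Then $\sigma_{q_1}([f]_D)=\sigma_q(f)(u)$ for all $f\in W$, and $q_1$ is as required. This proves Claim 2.

\medskip
Note that $\delta_{q_1}=\bar\delta$. Given a real $x$, take a step $(r,h)$ from $(q_1,k)$ for $x$, with tree $\T$. We may choose $\sigma_r$ to extend the map given by Lemma \ref{realize}, applied in $M$ to $\sigma_{q_1}\rest P$ and $\T$. By Lemma \ref{witness}(2), $x$ is $R$-related to a set $S(r',k',T')$, where $\sigma_{r'}=\sigma_r$, $\eta_{r'}=\pi_{q_1r}(\bar\beta)$ and $\delta_{r'}=\pi_{q_1r}(\bar\delta')$. This set is projective in $Y_{r'}$. So it remains to show that, for trees $\U$ of length $\omega+1$ in the window $(\eta_{r'},\delta_{r'})$,
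\[
\U\in Y_{r'}\iff\T\cat\U\in Y^*.
\]

If $\U\in Y_{r'}$, then $\sigma_{q_1}(\T\cat\U)$ is wellfounded by the choice of $\sigma_r$. By Claims 2 and 1, $\T\cat\U\in Y\subseteq Y^*$. Conversely, suppose $\U=\U_0\cat c$ and $\T\cat\U\in Y^*$. By Fact \ref{trees}(2), there is $c'$ with $\U_0\cat c'\in Y_{r'}$. Then $\T\cat\U_0\cat c'\in Y^*$ by the first implication, and Claim 1 gives $c'=c$. Hence $\U\in Y_{r'}$.
\end{proof}

\end{document}
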